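\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ann}{\mathsf{Ann}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Supp}{\mathsf{Supp}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\hgt}{\mathsf{ht}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dfg}{\mathsf{D}^b(\mathsf{mod}(R))}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
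\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ob}{\mathfrak{o}}
\newcommand{\cc}{\mathfrak{c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Hearts for commutative noetherian rings:\\ derived equivalences and local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any commutative noetherian ring $R$, we determine which nondegenerate compactly generated
$t$-structures of $\D(R)$ induce derived equivalences. Over a CM-excellent ring the answer is an
inequality between the defining function on $\Spec(R)$, depth and height. We also classify the
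hereditary torsion pairs, and those of finite type, in the hearts of all these $t$-structures. As an
application, we answer in the negative a question of Hrbek, Nakamura and \v{S}\v{t}ov\'i\v{c}ek.
\end{abstract}
\maketitle

\section{Introduction}

A derived category contains many abelian categories, namely the hearts of its $t$-structures. Two
basic questions about such a heart are \textit{how it can be localised} and \textit{whether it
recovers the derived category}. Over a commutative noetherian ring $R$, the nondegenerate compactly
generated $t$-structures of $\D(R)$ correspond to the order-preserving functions
$f\colon\Spec(R)\to\Zbb$ or, equivalently, to the filtrations $\varphi(n)=\{\p\colon f(\p)\geq n\}$
(\cite{AJS}). One would like to answer both questions in terms of $R$ and $f$.

Pavon and Vit\'oria showed in \cite{PaV} that a hereditary torsion class in such a heart is
determined by its support. They also proved that if the $t$-structure is intermediate and restricts to
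$\Dfg$, then it induces a derived equivalence, and its hereditary torsion pairs of finite type
correspond to the specialisation-closed subsets of $\Spec(R)$.

Restrictability is not necessary for a derived equivalence, as the cotilting modules classified in
\cite{APST} show. Among intermediate cotilting $t$-structures it amounts to the local coherence of
the heart (\cite{HP}), and over a CM-excellent ring of finite Krull dimension it amounts to the weak
Cousin condition (\cite{T}). Further cases of the derived equivalence problem have since been
settled. Hrbek, Nakamura and \v{S}\v{t}ov\'i\v{c}ek treated strictly increasing functions $f$ over
rings with a dualising complex, and codimension functions over homomorphic images of
finite-dimensional Cohen--Macaulay rings (\cite{HNS}, see also \cite{HM}). Hrbek, Hu and Zhu proved
that the complexes attached to $n$-cosilting modules are cotilting (\cite{HHZ}). Our main result is a
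necessary and sufficient condition, valid for every $R$ and every $f$.
\vspace{0.2cm}

\noindent\textbf{Theorem.} \textit{(Theorems \ref{main}, \ref{loccoh} and \ref{numerical}) Let $R$ be
a commutative noetherian ring and $\Tbb$ a nondegenerate compactly generated $t$-structure in $\D(R)$,
with function $f$ and filtration $\varphi$. The following are equivalent:
\begin{enumerate}
\item $\Tbb$ induces a derived equivalence;
\item for every prime $\p$ there is $s$ in $R\setminus\p$ such that $s\colon R\to R$ factors in $\D(R)$
through a bounded below complex $Z$ with $\depth Z_\q\geq f(\q)-f(\p)$ for all primes $\q$.
\end{enumerate}
If $\Tbb$ is intermediate or $R$ has finite Krull dimension, they are also equivalent to:
\begin{enumerate}
\item[(3)] $V(\Ann H^i_{\varphi(n)}(R))\subseteq\varphi(n-i)$ for all integers $n$ and $i$.
\end{enumerate}
If $R$ is CM-excellent (for example, excellent or a quotient of a Cohen--Macaulay ring), then (1) and
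(2) are equivalent, with no boundedness assumption, to:
\begin{enumerate}
\item[(4)] $f(\q)-f(\p)\leq \depth R_\p+\hgt(\q/\p)$ for all primes $\p\subseteq\q$.
\end{enumerate}}
\vspace{0.1cm}

This describes all Grothendieck categories derived equivalent to $\Mod(R)$ (Corollary \ref{morita}).
It also locates the hypothesis of \cite{PaV}: a $t$-structure is restrictable precisely when it induces
a derived equivalence over \textit{every} quotient $R/\p$ (Theorem \ref{restrictable}). The inequality
(4) does not suffice over arbitrary rings (Example \ref{hochster}). Its right hand side is the quantity
that appears in Faltings' annihilator theorem (\cite{F,K2}), which Takahashi related to
restrictability in \cite{T}.

It is asked in \cite[Question 7.8]{HNS} whether a codimension function gives a (co)tilting object only
over homomorphic images of Cohen--Macaulay rings, and this is confirmed there for local rings of
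dimension at most two. Using condition (3), we show that it fails for a local unique factorisation
domain of dimension three (Theorem \ref{ufd}).

As for localisations, the description of the supports of hereditary torsion classes was left open in
\cite[\S 4.2]{PaV}. For intermediate $t$-structures, Hrbek, Pavon and Vit\'oria proved that these
supports are the open sets of an Alexandrov topology (\cite{HPV}). They computed this topology in
several cases, and showed that it is not determined by the poset $\Spec(R)$ and $f$ alone. We
describe it in general, by means of one explicit complex for each prime.
\vspace{0.2cm}

\noindent\textbf{Theorem.} \textit{(Theorem \ref{supports} and Corollary \ref{cousin}) Let $\Tbb$ be
as above, with heart $\Hcal$, and let $B(\p)$ and $Y(\p)$ be the $\Tbb$-cohomologies in degree zero of
$(k(\p)/(R/\p))[-f(\p)]$ and of $(R/\p)[-f(\p)]$, respectively.
\begin{enumerate}
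\item The hereditary torsion pairs in $\Hcal$ correspond bijectively to the subsets $U$ of $\Spec(R)$
such that $\supp(B(\p))\subseteq U$ for all $\p$ in $U$.
\item Those of finite type correspond to the subsets $U$ such that $\supp(Y(\p))\subseteq U$ for all
$\p$ in $U$.
\item The subsets in (2) are exactly the specialisation-closed ones if and only if $\varphi$ satisfies
the weak Cousin condition.
\end{enumerate}}
\vspace{0.1cm}

\noindent\textbf{Structure of the paper.} Section 2 collects the material we need on depth and
$t$-structures. In Section 3 we classify hereditary torsion pairs. In Section 4 we characterise the
$t$-structures that are cotilting, those that induce derived equivalences and those that are
restrictable. Section 5 translates the second of these criteria into local cohomology and ends with
the counterexamples. Sections 4 and 5 do not depend on Section 3.
\vspace{0.2cm}

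\noindent\textbf{Notation and conventions.} Throughout, $R$ is a nonzero commutative noetherian ring,
$k(\p)$ is its residue field at $\p$, and $V(I)$ is the set of primes containing an ideal $I$.
Complexes are graded cohomologically, and an unadorned $\Hom$ is taken in $\D(R)$. We write
$\supp(X)=\{\p\colon X\otimes^{\mathbb L}_Rk(\p)\neq0\}$ and $\Supp(X)=\{\p\colon X_\p\neq0\}$. For
subcategories $\mathcal X$ and $\mathcal Y$ of $\D(R)$, the objects of $\mathcal X\ast\mathcal Y$ are
the $W$ that fit in a triangle $X\to W\to Y\to X[1]$ with $X$ in $\mathcal X$ and $Y$ in $\mathcal Y$.

\section{Preliminaries: $t$-structures over commutative noetherian rings}

\subsection{Depth and annihilators}
For a specialisation-closed set $V$, we denote by $\RG_V$ the local cohomology functor with support in
$V$, and by $H^i_V$ its cohomologies. These commute with flat base change and with direct limits of
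complexes. For $X$ in $\D^+(R)$, let $\depth X_\p$ be the infimum of the $i$ with
$\Ext^i_{R_\p}(k(\p),X_\p)\neq0$. The minimal injective resolution of $X$ shows that
\begin{equation}\label{depth}
\inf\{i\colon H^i_V(X)\neq0\}=\inf\{\depth X_\p\colon \p\in V\},
\end{equation}
and that $\depth X_\p$ is finite if and only if $\p$ lies in $\supp(X)$. If the cohomology of $X_\p$ is
$\p$-power torsion, then $\depth X_\p$ is the lowest degree in which this cohomology is nonzero. We
will often use that
\begin{equation}\label{homloc}
\Hom(M,X)_\p\cong\Hom_{\D(R_\p)}(M_\p,X_\p)\qquad\text{for $M$ in $\Dfg$ and $X$ in $\D^+(R)$.}
\end{equation}

The \textbf{annihilator} $\Ann(X)$ of an object of $\D(R)$ is the ideal of those $s$ with
$s\cdot 1_X=0$. For a triangle $X\to Y\to Z\to X[1]$ we have $\Ann(X)\Ann(Z)\subseteq\Ann(Y)$. By
\eqref{homloc}, $V(\Ann(X))=\Supp(X)$ for $X$ in $\Dfg$.

\subsection{$t$-structures}
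For a $t$-structure $\Tbb=(\Ucal,\Vcal)$ we put $\Tbb^{\leq n}=\Ucal[-n]$ and
$\Tbb^{\geq n}=\Vcal[1-n]$. The truncation and cohomology functors are denoted by $\tau_\Tbb^{\leq n}$,
$\tau_\Tbb^{\geq n}$ and $H^n_\Tbb$. Without the subscript they refer to the standard $t$-structure.

\begin{thm}[\cite{AJS,HN}, see {\cite[Theorem 3.10]{PaV}}]\label{AJS}
A nondegenerate $t$-structure in $\D(R)$ is compactly generated if and only if its coaisle is closed
under coproducts and its heart is a Grothendieck category. Such $t$-structures $\Tbb$ are in bijection
with the order-preserving functions $f\colon\Spec(R)\to\Zbb$. Writing
$\varphi(n)=\{\p\colon f(\p)\geq n\}$, we have
\begin{align}
\Tbb^{\leq0}&=\{X\colon H^i(X)_\p=0\text{ for all $\p$ and all }i>f(\p)\},\label{aisle}\\
\Tbb^{\geq0}&=\{X\colon H^i_{\varphi(n)}(X)=0\text{ for all }i<n\}.\label{coaisle}
\end{align}
\end{thm}

\textit{For the rest of the paper, $\Tbb$ is a nondegenerate compactly generated $t$-structure in
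$\D(R)$, with heart $\Hcal$, function $f$ and filtration $\varphi$.} Since $R$ has finitely many
minimal primes, $f$ has a minimum $a$, and $\Tbb^{\geq0}$ consists of complexes with cohomology in
degrees at least $a$. Hence \eqref{depth} gives
\begin{equation}\label{coaisle2}
\Tbb^{\geq0}=\{X\in\D^+(R)\colon\depth X_\p\geq f(\p)\text{ for all }\p\}.
\end{equation}
By \eqref{aisle} and \eqref{coaisle}, the endofunctor $X\mapsto X_\p$ of $\D(R)$ is $t$-exact, and
$\Tbb^{\geq0}$ is closed under direct limits of complexes. Also, the restriction of $f$ to $V(I)$
defines a $t$-structure $\Tbb_{R/I}$ in $\D(R/I)$, for which restriction of scalars is $t$-exact.

The $t$-structure $\Tbb$ is \textbf{intermediate} if $f$ is bounded, and \textbf{restrictable} if its
truncation functors preserve $\Dfg$. We say that $\varphi$ satisfies the \textbf{weak Cousin
condition} if $f(\q)\leq f(\p)+1$ whenever $\p\subset\q$ and $\hgt(\q/\p)=1$. The following way of
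computing truncations goes back to \cite[\S5]{AJS}.

\begin{lemma}\label{trunc}
Suppose that $a\leq f\leq b$ and let $X$ be in $\D^+(R)$. Put $X_a=X$ and, for $a\leq n\leq b$, define
$X_{n+1}$ by the triangle
\[A_n:=\tau^{\leq n-1}\RG_{\varphi(n)}X_n\longrightarrow X_n\longrightarrow X_{n+1}\longrightarrow A_n[1].\]
Then $X_{b+1}\cong\tau^{\geq0}_\Tbb X$, and $\tau_\Tbb^{\leq-1}X$ is an iterated extension of
$A_a,\dots,A_b$.
\end{lemma}
\begin{proof}
The cocone of $X\to X_{b+1}$ is an iterated extension of the $A_n$, which lie in $\Tbb^{\leq-1}$ by
\eqref{aisle}. Let $\q$ be a prime and $n=f(\q)$. Since
$\RG_{\varphi(n)}X_{n+1}\cong\tau^{\geq n}\RG_{\varphi(n)}X_n$, we have $\depth(X_{n+1})_\q\geq n$.
Since $(A_j)_\q=0$ for $j>n$, we have $(X_{b+1})_\q\cong(X_{n+1})_\q$. Thus $X_{b+1}$ lies in
$\Tbb^{\geq0}$.
\end{proof}

\subsection{Derived equivalences}
We recall from \cite{AMV,PsV} how cosilting objects arise. For an injective object $E$ of $\Hcal$,
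Brown representability yields an object $\widetilde E$ of $\D(R)$ and a natural $R$-linear isomorphism
\begin{equation}\label{brown}
\Hom(X,\widetilde E)\cong\Hom_\Hcal(H^0_\Tbb(X),E).
\end{equation}
The object $\widetilde E$ lies in $\Tbb^{\geq0}$, and its formation preserves products and summands. If
$E$ is a cogenerator, then $\widetilde E[-1]$ is a cosilting object for $\Tbb$. Accordingly, $\Tbb$ is
\textbf{cotilting} if and only if $\widetilde E$ lies in $\Hcal$ for every injective $E$.

\begin{dfn}
We say that $\Tbb$ \textbf{induces a derived equivalence} if there is a triangle equivalence
$\D(\Hcal)\to\D(R)$ taking the standard $t$-structure to $\Tbb$.
\end{dfn}

For intermediate $t$-structures this agrees with the definition in \cite{PaV}, which asks for the
realisation functor to be an equivalence. Indeed, that happens if and only if $\Tbb$ is cotilting
(\cite[Corollary 5.2]{PsV} and \cite{V}), and Theorem \ref{main} below gives the same condition. To
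cover all nondegenerate $t$-structures we use the following theorem of Lurie.

\begin{thm}[{\cite[Proposition C.5.4.5]{L2}}]\label{lurie}
Suppose that every $X$ in $\Tbb^{\leq0}$ receives a morphism $g\colon Z\to X$ such that $Z$ lies in
$\Hcal$ and $H^0_\Tbb(g)$ is an epimorphism. Then $\Tbb$ induces a derived equivalence.
\end{thm}
\begin{proof}
The cited result says that a separated and $0$-complicial Grothendieck prestable $\infty$-category is
the connective part of the derived $\infty$-category of its heart. The aisle $\Tbb^{\leq0}$ is
Grothendieck prestable because $\Tbb$ is compactly generated, and it is separated because $\Tbb$ is
nondegenerate. Our hypothesis is the definition of $0$-complicial. Finally, $\Tbb$ is right complete
by the dual of \cite[Proposition 1.2.1.19]{L1}, so the equivalence extends from the aisle to its
stabilisation $\D(R)$.
\end{proof}

\section{Hereditary torsion pairs in Grothendieck hearts}

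\subsection{A classification by support}
A torsion pair $(\Tcal,\Fcal)$ in $\Hcal$ is \textbf{hereditary} if $\Tcal$ is closed under subobjects,
and \textbf{of finite type} if $\Fcal$ is closed under direct limits. For a prime $\p$, the complex
$\kappa(\p):=k(\p)[-f(\p)]$ lies in $\Hcal$. We start from the following result.

\begin{prop}[{\cite[Propositions 4.1 and 4.7]{PaV}}]\label{PV}
Let $(\Tcal,\Fcal)$ be a hereditary torsion pair in $\Hcal$ and $U=\supp(\Tcal)$.
\begin{enumerate}
\item A prime $\p$ lies in $U$ if and only if $\kappa(\p)$ lies in $\Tcal$.
\item A complex $X$ satisfies $\supp(X)\subseteq U$ if and only if all $H^i_\Tbb(X)$ lie in $\Tcal$. In
particular, $U$ determines $\Tcal$.
\item If the pair is of finite type, then $\{X\in\Tbb^{\leq0}\colon H^0_\Tbb(X)\in\Tcal\}$ is the aisle
of a nondegenerate compactly generated $t$-structure (the HRS-tilt).
\end{enumerate}
\end{prop}

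The complexes $(R/\p)[-f(\p)]$ and $(k(\p)/(R/\p))[-f(\p)]$ lie in $\Tbb^{\leq0}$. Denote their
cohomologies $H^0_\Tbb$ by $Y(\p)$ and $B(\p)$, respectively. There is an exact sequence
\begin{equation}\label{YB}
Y(\p)\longrightarrow\kappa(\p)\longrightarrow B(\p)\longrightarrow0
\end{equation}
in $\Hcal$. Since localisation is $t$-exact, the first map becomes an isomorphism at $\p$, and we have
$\supp(Y(\p))\subseteq V(\p)$ and $\supp(B(\p))\subseteq V(\p)\setminus\{\p\}$. Whether a prime $\q$
belongs to these supports can be decided over $R_\q$, where $f$ is bounded and Lemma \ref{trunc}
applies. As in \cite{HPV}, we consider the injective envelope $E(\q)$ of $\kappa(\q)$ in $\Hcal$.

\begin{lemma}\label{key}
If $\p\neq\q$ and $\Hom(B(\p),E(\q))=0$, then $\Hom(\kappa(\p),E(\q))=0$.
\end{lemma}
\begin{proof}
Let $g\colon\kappa(\p)\to E(\q)$ be a morphism, with kernel $\iota\colon N\to\kappa(\p)$. If $N=0$,
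then $\kappa(\p)$ and $\kappa(\q)$ have a common nonzero subobject. An element lying in exactly one of
$\p$ and $\q$ would act on it both as zero and as a monomorphism, which is impossible. Hence
$\iota\neq0$, and so $\iota_\p\colon N_\p\to\kappa(\p)$, through which $\iota$ factors, is nonzero.

As $\p$ annihilates $N$, the cohomologies of $N_\p$ are $k(\p)$-vector spaces. By \eqref{aisle} and
\eqref{coaisle2} they are concentrated in degree $f(\p)$, so $\iota_\p$ is a split epimorphism. By
\eqref{homloc} there is then a morphism $h\colon(R/\p)[-f(\p)]\to N$ with $\iota h\neq0$. We can write
$\iota h=u\varepsilon$, where $\varepsilon\colon(R/\p)[-f(\p)]\to\kappa(\p)$ is the canonical map and
$u$ is a nonzero element of $k(\p)$. Now $gu\varepsilon=0$, so $gu$ vanishes on the image of $Y(\p)$.
By \eqref{YB} it factors through $B(\p)$. Therefore $gu=0$, and $g=0$.
\end{proof}

\begin{thm}\label{supports}
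Let $U$ be a subset of $\Spec(R)$.
\begin{enumerate}
\item $U$ is the support of a hereditary torsion class in $\Hcal$ if and only if
$\supp(B(\p))\subseteq U$ for all $\p$ in $U$.
\item $U$ is the support of the torsion class of a hereditary torsion pair of finite type in $\Hcal$ if
and only if $\supp(Y(\p))\subseteq U$ for all $\p$ in $U$.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that the conditions are necessary. Let $U=\supp(\Tcal)$ and let $\p$ be in $U$. Then
$\kappa(\p)$ and its quotient $B(\p)$ lie in $\Tcal$. If the pair is of finite type, the aisle in
Proposition \ref{PV}(3) contains $\kappa(\p)$. That aisle is of the form \eqref{aisle}, and
$\Supp(k(\p))=\Supp(R/\p)$, so it also contains $(R/\p)[-f(\p)]$. This means that $Y(\p)$ lies in
$\Tcal$.

Conversely, suppose that $U$ satisfies the condition in (1) or the one in (2). Consider the hereditary
torsion class
\[\Tcal=\{X\in\Hcal\colon\Hom(X,E(\q))=0\text{ for all }\q\notin U\}.\]
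Its support $U'$ is contained in $U$ by Proposition \ref{PV}(1). Suppose that $U'\neq U$ and choose
$\p$ maximal in $U\setminus U'$, so that $U\cap(V(\p)\setminus\{\p\})\subseteq U'$. Under the first
condition we get $\supp(B(\p))\subseteq U'$, so $B(\p)$ lies in $\Tcal$. Under the second, the cone $W$
of $Y(\p)\to\kappa(\p)$ satisfies $\supp(W)\subseteq\supp(Y(\p))\setminus\{\p\}\subseteq U'$, so again
$B(\p)\cong H^0_\Tbb(W)$ lies in $\Tcal$. By Lemma \ref{key}, $\kappa(\p)$ lies in $\Tcal$, which is a
contradiction. Hence $U=\supp(\Tcal)$.

It remains to see that under the second condition the torsionfree class $\Fcal$ is closed under direct
limits. The objects $Y(\p)$ with $\p$ in $U$ lie in $\Tcal$, and for $X$ in $\Hcal$ we have
$\Hom(Y(\p),X)\cong\Ext_R^{f(\p)}(R/\p,X)$. A nonzero $X$ in $\Tcal$ does not lie in $\Tbb^{\geq1}$, so
$\depth X_\p=f(\p)$ for some $\p$. This prime lies in $\supp(X)\subseteq U$, and
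$\Hom(Y(\p),X)\neq0$ by \eqref{homloc}. It follows that
\[\Fcal=\{X\in\Hcal\colon\Ext_R^{f(\p)}(R/\p,X)=0\text{ for all }\p\in U\}.\]
Direct limits in $\Hcal$ are directed homotopy colimits in $\D(R)$ (\cite[Corollary 5.8]{SSV}). The
functors $\Ext^i_R(R/\p,-)$ commute with them, because $R/\p$ has a resolution by finitely generated
free modules and the objects of $\Hcal$ are uniformly bounded below. This concludes the proof.
\end{proof}

\subsection{The weak Cousin condition}
We can now say exactly when the bijection of \cite[Corollary 6.18]{PaV} holds.

\begin{cor}\label{cousin}
Every specialisation-closed set is the support of a hereditary torsion pair of finite type in $\Hcal$.
All hereditary torsion pairs of finite type arise in this way if and only if $\varphi$ satisfies the
weak Cousin condition.
\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{supports}(2), since $\supp(Y(\p))\subseteq V(\p)$. For the
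second, let $\p\subset\q$ with $\hgt(\q/\p)=1$ and put $A=(R/\p)_\q$. We claim that $\q$ lies in
$\supp(Y(\p))$ if and only if $f(\q)\leq f(\p)+1$. Note that $Y(\p)_\q\cong H^0_\Tbb(A[-f(\p)])$. If
$f(\q)\leq f(\p)+1$, then $A[-f(\p)]$ lies in $\Hcal$, as $A$ has depth one, and its support contains
$\q$. If $f(\q)\geq f(\p)+2$, then the first term of the triangle
\[(k(\p)/A)[-f(\p)-1]\longrightarrow A[-f(\p)]\longrightarrow\kappa(\p)\longrightarrow(k(\p)/A)[-f(\p)]\]
lies in $\Tbb^{\leq-1}$, and so $Y(\p)_\q\cong\kappa(\p)$. This proves the claim.

Thus, under the weak Cousin condition, the sets in Theorem \ref{supports}(2) are closed under
specialisations of height one, and hence under all specialisations. If the condition fails at
$\p\subset\q$, then $V(\p)\setminus\{\q\}$ satisfies the condition of Theorem \ref{supports}(2),
because $\p$ is its only element contained in $\q$. This set is not specialisation-closed.
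\end{proof}

\begin{ex}\label{point}
Let $(R,\m)$ be local, with $f(\m)=n\geq1$ and $f=0$ elsewhere, and let $\p\neq\m$. By Lemma
\ref{trunc}, $Y(\p)$ and $B(\p)$ agree with $R/\p$ and $k(\p)/(R/\p)$ away from $\m$, while
\[\RG_\m Y(\p)\cong\tau^{\geq n}\RG_\m(R/\p)\qquad\text{and}\qquad
\RG_\m B(\p)\cong\tau^{\geq n}(\RG_\m(R/\p)[1]).\]
Hence $U$ is the support of a hereditary torsion class if and only if $U\setminus\{\m\}$ is
specialisation-closed in the punctured spectrum, and $U$ contains $\m$ as soon as it contains a prime
with $\dim R/\p>n$. For the pairs of finite type, the last inequality becomes $\dim R/\p\geq n$.
\end{ex}

\section{$t$-structures inducing derived equivalences}

\subsection{Cotilting $t$-structures}
Whether $\Tbb$ is cotilting can be read from the $\Tbb$-cohomology of the ring.

\begin{prop}\label{cotilting}
The $t$-structure $\Tbb$ is cotilting if and only if
$V(\Ann H^{-n}_\Tbb(R))\subseteq\varphi(n)$ for all $n$.
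\end{prop}
\begin{proof}
Let $E$ be injective in $\Hcal$. Taking $X=R[-n]$ in \eqref{brown} gives an isomorphism of $R$-modules
\begin{equation}\label{HE}
H^n(\widetilde E)\cong\Hom_\Hcal(H^{-n}_\Tbb(R),E).
\end{equation}
By \eqref{aisle}, $\Tbb$ is cotilting if and only if this module has big support in $\varphi(n)$ for all
$n$ and $E$. The module is annihilated by $\Ann H^{-n}_\Tbb(R)$, which proves sufficiency. If $E$ is the
injective envelope of $H^{-n}_\Tbb(R)$, the inclusion is an element with exactly this annihilator,
which proves necessity.
\end{proof}

\subsection{A necessary and sufficient condition}
For $X$ in $\D(R)$, we measure the failure of $X$ to lie in $\Tbb^{\geq0}$ by the ideal
\[\ob(X):=\Ann(\tau_\Tbb^{\leq-1}X).\]

\begin{lemma}\label{ob}
The following are equivalent for $s$ in $R$ and $X$ in $\D(R)$:
\begin{enumerate}
\item $s$ lies in $\ob(X)$;
\item $s$ annihilates $\Hom(W,X)$ for all $W$ in $\Tbb^{\leq-1}$;
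\item $s\cdot1_X$ factors through an object of $\Tbb^{\geq0}$.
\end{enumerate}
Consequently $\Ann(X)\subseteq\ob(X)\subseteq\ob(X[-1])$, and $\ob(X)\ob(Z)\subseteq\ob(Y)$ for any
triangle $X\to Y\to Z\to X[1]$.
\end{lemma}
\begin{proof}
Conditions (1) and (2) are equivalent because $\Hom(W,X)\cong\Hom(W,\tau_\Tbb^{\leq-1}X)$. If (2)
holds, then $s\cdot1_X$ vanishes on $\tau_\Tbb^{\leq-1}X$, so it factors through
$\tau_\Tbb^{\geq0}X$. Clearly (3) implies (2). The last assertions follow from (2).
\end{proof}

The ideals $\cc_n:=\ob(R[-n])=\Ann(\tau_\Tbb^{\leq-n-1}R)$ therefore form an ascending chain.

\begin{thm}\label{main}
The following are equivalent:
\begin{enumerate}
\item $\Tbb$ induces a derived equivalence;
\item $\D(R)=\Tbb^{\geq0}\ast\Tbb^{\leq-1}$;
\item for every prime $\p$ there is $s$ in $R\setminus\p$ such that $s\colon R\to R$ factors through a
bounded below complex $Z$ with $\depth Z_\q\geq f(\q)-f(\p)$ for all primes $\q$;
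\item $\Tbb$ is cotilting and the function $\q\mapsto f(\q)-\depth R_\q$ is bounded above.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{coaisle2} and Lemma \ref{ob}, condition (3) says that $\cc_{f(\p)}\not\subseteq\p$ for all
$\p$. As the chain $(\cc_n)$ is ascending, this is the same as
\begin{equation}\label{cn}
V(\cc_n)\subseteq\varphi(n+1)\quad\text{for all }n.
\end{equation}

(1)$\Rightarrow$(2) Brutal truncation of complexes gives such a decomposition in $\D(\Hcal)$, and the
equivalence carries it to $\D(R)$.

(2)$\Rightarrow$(1) Let $X$ be in $\Tbb^{\leq0}$ and take a triangle $Z\to X\to W\to Z[1]$ with $Z$ in
$\Tbb^{\geq0}$ and $W$ in $\Tbb^{\leq-1}$. Being an extension of $W[-1]$ and $X$, the object $Z$ lies in
$\Hcal$. As $H^0_\Tbb(W)=0$, the map $Z\to H^0_\Tbb(X)$ is an epimorphism, and Theorem \ref{lurie}
applies.

(2)$\Rightarrow$(3) Take such a triangle for $X=R[-f(\p)]$. The map $X\to W$ is an element of
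$H^{f(\p)}(W)$, and this module vanishes at $\p$ by \eqref{aisle}. Hence some $s$ outside $\p$
annihilates the map, and $s\cdot1_X$ factors through $Z$.

(3)$\Rightarrow$(2) Given a complex $X$, we construct a chain of complexes
$X=X_0\subseteq X_1\subseteq\cdots$. Suppose that $X_k$ is defined. Consider a prime $\p$, an integer
$i\geq f(\p)$ and an element $x$ of $H^i(X_k)=\Hom(R[-i],X_k)$. By \eqref{cn} there is $s$ in
$\cc_i\setminus\p$, and by Lemma \ref{ob} the morphism $sx$ factors through an object of
$\Tbb^{\geq0}$. Summing over all triples $(\p,i,x)$, we obtain a morphism $g\colon Z_k\to X_k$ with
$Z_k$ in $\Tbb^{\geq0}$, such that $H^i(g)_\p$ is surjective whenever $i\geq f(\p)$. Choosing $Z_k$
K-projective, represent $g$ by a chain map, and let $X_{k+1}$ be its mapping cone.

Let $W$ be the union of the $X_k$. For $i\geq f(\p)$ the maps $H^i(X_k)_\p\to H^i(X_{k+1})_\p$ are
zero, so $H^i(W)_\p=0$. Thus $W$ lies in $\Tbb^{\leq-1}$. Each $(X_k/X)[-1]$ is an iterated extension of
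$Z_0,\dots,Z_{k-1}$, so the direct limit $(W/X)[-1]$ lies in $\Tbb^{\geq0}$. The required triangle is
\[(W/X)[-1]\longrightarrow X\longrightarrow W\longrightarrow W/X.\]

(3)$\Rightarrow$(4) The ideal $\cc_{n-1}$ annihilates $H^{-n}_\Tbb(R)$, so $\Tbb$ is cotilting by
\eqref{cn} and Proposition \ref{cotilting}. Since $R$ is noetherian, the chain $(\cc_n)$ stabilises at
some $\cc_m$, and $V(\cc_m)\subseteq\bigcap_n\varphi(n)=\emptyset$. Hence $R$ lies in $\Tbb^{\geq-m}$,
that is, $f(\q)-\depth R_\q\leq m$ for all $\q$.

(4)$\Rightarrow$(3) The ring $R$ lies in $\Tbb^{\geq-m}$ for some $m$. Then $\tau_\Tbb^{\leq-n-1}R$ is a
finite extension of the objects $H^{-j}_\Tbb(R)[j]$ with $n<j\leq m$, so $\cc_n$ contains the product
of their annihilators. Proposition \ref{cotilting} now gives \eqref{cn}.
\end{proof}

\begin{cor}\label{morita}
A Grothendieck category $\Gcal$ admits a triangle equivalence $\D(\Gcal)\simeq\D(R)$ if and only if it
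is equivalent to the heart attached to a function $f$ satisfying Theorem \ref{main}(3).
\end{cor}
\begin{proof}
An equivalence carries the standard $t$-structure of $\D(\Gcal)$ to a nondegenerate $t$-structure
whose coaisle is closed under coproducts and whose heart is equivalent to $\Gcal$. Apply Theorems
\ref{AJS} and \ref{main}.
\end{proof}

\subsection{Restrictable $t$-structures}
The next result removes the intermediate hypothesis from \cite[Theorem 6.16]{PaV} and supplies a
converse. If $X$ lies in $\Dfg$ and $\rr$ is minimal in $\Supp(X)$, the total cohomology of $X_\rr$ has
finite length. We call this the \textbf{length of $X$ at $\rr$}.

\begin{thm}\label{restrictable}
The following are equivalent:
\begin{enumerate}
\item $\Tbb$ is restrictable;
\item $\Tbb_{R/I}$ induces a derived equivalence for every proper ideal $I$, including $I=0$;
\item $\Tbb_{R/\rr}$ induces a derived equivalence for every prime $\rr$.
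\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) Restriction of scalars is $t$-exact, so $\Tbb_{R/I}$ is restrictable and we may
assume that $I=0$. For a prime $\p$, the complex $R_\p[-f(\p)]$ lies in $\Tbb^{\geq0}$ by
\eqref{coaisle2}. Hence $\tau_\Tbb^{\leq-1}(R[-f(\p)])$ is an object of $\Dfg$ that vanishes at $\p$.
Its annihilator $\cc_{f(\p)}$ is therefore not contained in $\p$, and Theorem \ref{main} applies.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1) Theorem \ref{main}(3) for the zero ideal of $R/\rr$, together with Lemma \ref{ob},
gives
\begin{equation}\label{generic}
\ob((R/\rr)[-j])\not\subseteq\rr\quad\text{for all primes $\rr$ and all }j\geq f(\rr).
\end{equation}
Suppose that there is $X$ in $\Dfg$ whose $\Tbb$-truncations in degree zero do not lie in $\Dfg$. Choose
such an $X$ with $\Supp(X)$ minimal, and fix a minimal prime $\rr$ of $\Supp(X)$. Among the
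counterexamples with this support, we may assume that $X$ has the least length at $\rr$.

Let $j$ be the lowest degree with $H^j(X_\rr)\neq0$. By \eqref{homloc}, a nonzero socle element of
$H^j(X_\rr)$ yields a triangle
\[(R/\rr)[-j]\longrightarrow X\longrightarrow X'\longrightarrow(R/\rr)[1-j]\]
whose first map is injective on $H^j$ after localising at $\rr$. Then $\Supp(X')\subseteq\Supp(X)$, the
length of $X'$ at $\rr$ is smaller than that of $X$, and $X'_\rr$ has no cohomology below degree $j$. If
$j<f(\rr)$, then $(R/\rr)[-j]$ lies in $\Tbb^{\leq-1}$, so
$\tau_\Tbb^{\geq0}X\cong\tau_\Tbb^{\geq0}X'$, contrary to the choice of $X$.

Hence $j\geq f(\rr)$. Repeating the construction, we see that $X$ is a finite extension of complexes as
in \eqref{generic} and of an object of $\Dfg$ that vanishes at $\rr$. By Lemma \ref{ob} there is $s$ in
$\ob(X)\setminus\rr$. Let $F$ be the cocone of $s\cdot 1_X$. The map $\tau_\Tbb^{\leq-1}X\to X$ factors
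through $F\to X$, so $\tau_\Tbb^{\leq-1}X$ is a direct summand of $\tau_\Tbb^{\leq-1}F$. The latter lies
in $\Dfg$, because $\Supp(F)\subseteq\Supp(X)\setminus\{\rr\}$. This is a contradiction.
\end{proof}

\section{Derived equivalences and local cohomology}

\subsection{Annihilators of local cohomology}
We compare the conditions of Theorem \ref{main} with the following two.
\begin{align}
&V(\Ann H^i_{\varphi(n)}(R))\subseteq\varphi(n-i)\quad\text{for all integers $n$ and $i$;}
\tag{A}\label{A}\\
&f(\q)-f(\p)\leq\depth R_\p+\hgt(\q/\p)\quad\text{for all primes }\p\subseteq\q.\tag{N}\label{N}
\end{align}

\begin{thm}\label{loccoh}
If $\Tbb$ induces a derived equivalence, then \eqref{A} holds, and \eqref{A} implies \eqref{N}. If $\Tbb$
is intermediate or $R$ has finite Krull dimension, then \eqref{A} implies that $\Tbb$ induces a derived
equivalence.
\end{thm}
\begin{proof}
By Lemma \ref{ob}, an element of $\cc_{n-i-1}$ acts on $R$ through an object $Z$ of $\Tbb^{\geq i+1-n}$,
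and $H^i_{\varphi(n)}(Z)=0$ by \eqref{coaisle}. Thus $\cc_{n-i-1}$ annihilates $H^i_{\varphi(n)}(R)$,
and \eqref{cn} implies \eqref{A}.

That \eqref{A} implies \eqref{N} is the easy half of Faltings' theorem, and we recall the argument. Let
$\p\subseteq\q$, put $t=\depth R_\p+\hgt(\q/\p)$ and $n=f(\q)$, and suppose that $t<n-f(\p)$. By
\eqref{A}, each $H^i_{\varphi(n)}(R)$ with $i\leq t$ is annihilated by an element outside $\p$. Since
$\RG_{V(\q)}\cong\RG_{V(\q)}\RG_{\varphi(n)}$, the associated spectral sequence gives an element $s$
outside $\p$ that annihilates $H^t_{V(\q)}(R)$. Let $S$ be the completion of $R_\q$ and $\omega$ its
normalised dualising complex. By local duality, $s$ annihilates $H^{-t}(\omega)$. Choose a prime
$P\supseteq\p S$ with $\dim S/P=\hgt(\q/\p)$. It is minimal over $\p S$, so it lies over $\p$ and
$\depth S_P=\depth R_\p$. Now $\omega_P[-\dim S/P]$ is a normalised dualising complex for $S_P$, so its
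cohomology in degree $-\depth S_P$ is nonzero. This says that $H^{-t}(\omega)_P\neq0$, which is
impossible as $s\notin P$.

For the last assertion, assume \eqref{A}. If $R$ has finite Krull dimension, then \eqref{N} applied to
the minimal primes shows that $f$ is bounded. So in both cases $a\leq f\leq b$ for some $a$ and $b$.
Fix a prime $\p$ and let $X=R[-f(\p)]$. For $i<n$, the annihilator of
$H^i_{\varphi(n)}(X)=H^{i-f(\p)}_{\varphi(n)}(R)$ has its zero set in $\varphi(f(\p)+1)$, so it is not
contained in $\p$. Only finitely many of these modules with $a\leq n\leq b$ are nonzero, so a single $s$
outside $\p$ annihilates all of them.

In the notation of Lemma \ref{trunc}, we show by induction that each $A_n$ is annihilated by a power of
$s$. If this holds for $A_a,\dots,A_{n-1}$, then it holds for the cocone of $X\to X_n$, and hence for all
local cohomology modules of that cocone. By the long exact sequence, a power of $s$ annihilates
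$H^i_{\varphi(n)}(X_n)$ for $i<n$. These are the cohomologies of the bounded complex $A_n$, which
completes the induction. Thus a power of $s$ lies in $\ob(X)=\cc_{f(\p)}$, and Theorem \ref{main}
applies.
\end{proof}

For instance, the $t$-structure of Example \ref{point} induces a derived equivalence if and only if
$H^i_\m(R)$ has finite length for all $i<n$.

\subsection{A numerical criterion}
The ring $R$ is \textbf{CM-excellent} if it is universally catenary, the formal fibres of its local
rings are Cohen--Macaulay, and every finitely generated $R$-algebra has open Cohen--Macaulay locus.
Excellent rings, rings with a dualising complex and homomorphic images of Cohen--Macaulay rings are
CM-excellent.

For a prime $\rr$, let $C(\rr)$ be the Cousin complex of $R/\rr$. Its term in degree zero is $k(\rr)$.
Its term in degree $j$ is a direct sum of $\q$-power torsion $R_\q$-modules, indexed by the primes
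$\q\supseteq\rr$ with $\hgt(\q/\rr)=j$. Therefore
\begin{equation}\label{cous}
\Supp(C(\rr))=V(\rr),\qquad C(\rr)_\rr=k(\rr),\qquad
\depth C(\rr)_\q\geq\hgt(\q/\rr)\ \text{ for }\q\supseteq\rr.
\end{equation}
We need Kawasaki's finiteness theorem \cite[Theorem 1.1]{K1} for the module $R/\rr$: \textit{if $R$ is
CM-excellent, then $C(\rr)$ has only finitely many nonzero cohomologies, and they are finitely
generated}. Kawasaki used it to prove Faltings' theorem over these rings (\cite{K2}, see \cite{T} for
complexes). The following is a variant that treats all steps of a possibly infinite filtration at once.

\begin{prop}\label{faltings}
Let $R$ be CM-excellent and $\p$ a prime. Suppose that $X$ in $\Dfg$ satisfies
\begin{equation}\label{star}
\depth X_{\rr}+\hgt(\q/\rr)\geq f(\q)\quad\text{for all primes $\rr\subseteq\p$ and }\q\supseteq\rr.
\end{equation}
Then $\ob(X)\not\subseteq\p$.
\end{prop}
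\begin{proof}
Suppose not, and choose a counterexample $X$ with $\Supp(X)$ minimal. Since
$\Ann(X)\subseteq\ob(X)\subseteq\p$, there is a minimal prime $\rr$ of $\Supp(X)$ contained in $\p$.
Among the counterexamples with this support, we may assume that $X$ has the least length at $\rr$.

Let $j$ be the highest degree with $H^j(X_\rr)\neq0$. There is a morphism $X_\rr\to k(\rr)[-j]$ that is
surjective on $H^j$. By \eqref{homloc} and \eqref{cous}, up to a unit it is the localisation of the
second map in a triangle
\[X'\longrightarrow X\longrightarrow C(\rr)[-j]\longrightarrow X'[1].\]
By Kawasaki's theorem, $X'$ lies in $\Dfg$. Moreover, $\Supp(X')\subseteq\Supp(X)$, and the length of
$X'$ at $\rr$ is smaller than that of $X$.

Since $j\geq\depth X_\rr$, condition \eqref{star} gives $j+\hgt(\q/\rr)\geq f(\q)$ for all
$\q\supseteq\rr$. By \eqref{cous}, this shows that $C(\rr)[-j]$ lies in $\Tbb^{\geq0}$. As $R$ is
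catenary, it also shows that for $\rr\subseteq\rr'\subseteq\q$ we have
\[\depth(C(\rr)[-j-1])_{\rr'}+\hgt(\q/\rr')\geq j+1+\hgt(\q/\rr)\geq f(\q).\]
Hence $C(\rr)[-j-1]$ satisfies \eqref{star}, and so does $X'$, being an extension of this complex and
$X$. By the choice of $X$ we have $\ob(X')\not\subseteq\p$. But $\ob(C(\rr)[-j])=R$, so
$\ob(X')\subseteq\ob(X)$ by Lemma \ref{ob}. This is a contradiction.
\end{proof}

\begin{thm}\label{numerical}
If $R$ is CM-excellent, then $\Tbb$ induces a derived equivalence if and only if \eqref{N} holds.
\end{thm}
\begin{proof}
Necessity is part of Theorem \ref{loccoh}. Assume \eqref{N}, fix a prime $\p$ and let $X=R[-f(\p)]$. For
$\rr\subseteq\p$ we have $\depth X_\rr\geq\depth R_\rr+f(\rr)$, so \eqref{N} implies \eqref{star}. By
Proposition \ref{faltings}, $\cc_{f(\p)}\not\subseteq\p$, and Theorem \ref{main} applies.
\end{proof}

\begin{cor}
If $R$ is a Cohen--Macaulay domain, then $\Tbb$ induces a derived equivalence if and only if $\Hcal$
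contains a shift of $R$. In this case the cosilting objects of $\Tbb$ are shifts of modules.
\end{cor}
\begin{proof}
Here $\depth R_\p+\hgt(\q/\p)=\depth R_\q$, so \eqref{N} says that $f(\q)-f(0)\leq\depth R_\q$ for all
$\q$. This means that $R[-f(0)]$ lies in $\Hcal$. Localising at the zero ideal shows that no other shift
of $R$ can lie in $\Hcal$. The last assertion follows from \eqref{HE}.
\end{proof}

\begin{rmk}
Over a CM-excellent ring, \eqref{N} holds for all quotients $R/\p$ if and only if
$f(\q)-f(\p)\leq\hgt(\q/\p)$ for all $\p\subseteq\q$, which is the weak Cousin condition. Theorems
\ref{restrictable} and \ref{numerical} thus recover Takahashi's description of restrictable
$t$-structures (\cite{T}), with no assumption on the Krull dimension.
\end{rmk}

\subsection{Counterexamples}
A \textbf{codimension function} is a function $f$ with $f(\q)=f(\p)+1$ whenever $\p\subset\q$ and
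$\hgt(\q/\p)=1$. We use Heitmann's theorem \cite[Theorem 8]{He}: \textit{a complete noetherian local
ring of depth at least two, in which no nonzero integer is a zero divisor, is the completion of a
noetherian local unique factorisation domain}.

\begin{thm}\label{ufd}
There is a three-dimensional noetherian local unique factorisation domain $R$ such that:
\begin{enumerate}
\item the height is a codimension function, and its $t$-structure is cotilting and induces a derived
equivalence;
\item $R$ is not a homomorphic image of a Cohen--Macaulay ring.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\ell$ be a prime number and $S=\Zbb_\ell[[y,z]]$. Write the elements of $S$ as $g=\sum g_iy^i$ with
$g_i$ in $\Zbb_\ell[[z]]$, and put
\[T=\{g\in S\colon\ell\text{ divides }g_1\},\qquad P=\{g\in T\colon\ell\text{ divides }g_0\}.\]
The subring $T$ is finite over $\Zbb_\ell[[y^2,z]]$, so it is a complete local domain of dimension
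three. We have $T/P\cong\mathbb F_\ell[[z]]$, so $P$ is a prime of height two. The map
$g\mapsto g_1\bmod\ell$ gives an exact sequence of $T$-modules
\begin{equation}\label{ses}
0\longrightarrow T\longrightarrow S\longrightarrow T/P\longrightarrow0.
\end{equation}
As $S$ is a maximal Cohen--Macaulay $T$-module, $\depth S_Q=\hgt Q$ for every prime $Q$ of $T$. It
follows from \eqref{ses} that $\depth T=2$ and $\depth T_P=1$. By Heitmann's theorem, $T$ is the
completion of a local unique factorisation domain $(R,\m)$.

(2) The prime $\p=P\cap R$ contains $\ell$, so it is nonzero. By flatness,
$\depth R_\p\leq\depth T_P=1$. Since $R$ is normal, $R_\p$ is a discrete valuation ring. The local ring
$T_P/\p T_P$ of the formal fibre then has dimension one and depth zero. Thus $R$ is not CM-excellent,
and so it is not a homomorphic image of a Cohen--Macaulay ring.

(1) Since its completion is a domain, $R$ is universally catenary (\cite[Theorem 31.6]{M}), and
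$f=\hgt$ is a codimension function. We check \eqref{A}, which is vacuous for $i\geq n$. Let $i<n$ and
let $V$ be the preimage of $\varphi(n)$ in $\Spec(T)$. The primes in $V$ have height at least $n$, so
$H^j_V(S)=0$ for $j<n$. By \eqref{ses},
\[H^i_{\varphi(n)}(R)\otimes_RT\cong H^i_V(T)\cong H^{i-1}_V(T/P).\]
This vanishes if $n\leq1$. If $n\geq2$, then $P$ does not lie in $V$, because $\hgt\p=1$. In this case
$V\cap V(P)$ contains at most the maximal ideal, and the module vanishes unless $i=2$ and $n=3$. The
remaining module $H^2_\m(R)$ is annihilated by $\ell$, and $V(\ell)\subseteq\varphi(1)$. So \eqref{A}
holds, and we conclude by Theorems \ref{loccoh} and \ref{main}.
\end{proof}

\begin{rmk}
A silting complex whose character dual is cotilting is itself tilting (\cite{Hr}). Hence the silting
complex that \cite{HNS} attaches to the height function of this ring is tilting, and
\cite[Question 7.8]{HNS} has a negative answer in both its tilting and its cotilting form. By
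\cite[Theorem 1.3]{HNS}, the endomorphism ring of this tilting complex is not flat over $R$, which
also settles the flatness question raised there. No local counterexample of smaller dimension exists,
again by \cite{HNS}.
\end{rmk}

We finish by showing that CM-excellence cannot be dropped from Theorem \ref{numerical}, and that the
bound cannot be dropped from Theorem \ref{main}(4).

\begin{ex}\label{hochster}
Let $K$ be a field and let $d_1,d_2,\dots$ be integers greater than one. Put
$A_n=K+(x_1,\dots,x_{d_n})^2\subseteq K[x_1,\dots,x_{d_n}]$. Hochster's construction
\cite[Proposition 1]{Ho} yields a noetherian domain $R$ with maximal ideals $\m_1,\m_2,\dots$ such that
every nonzero element lies in only finitely many $\m_n$, and $R_{\m_n}$ is the local ring at the origin
of $L_n\otimes_KA_n$, for some field extension $L_n$ of $K$. This local ring is excellent of dimension
$d_n$, and it is regular on the punctured spectrum. Its only nonzero local cohomology module below
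degree $d_n$ is $M_n=H^1_{\m_n}(R)$, whose annihilator is $\m_n$.

Let $f(\m_n)=d_n$, and let $f=0$ on the other primes. The natural map $\bigoplus_nM_n[-1]\to R$ has its
source in $\Tbb^{\leq-1}$ and, by \eqref{coaisle2}, its cone in $\Tbb^{\geq0}$. Since $M_n[-d_n]$ lies
in $\Hcal$, we obtain
\[H^{-j}_\Tbb(R)\cong\bigoplus_{n\colon d_n=j+1}M_n[-d_n]\qquad\text{for }j\geq1.\]
\begin{enumerate}
\item Let $d_n=2$ for all $n$. Then \eqref{N} holds, so $f$ induces a derived equivalence over every
local ring of $R$. However, $\Ann H^{-1}_\Tbb(R)=\bigcap_n\m_n=0$, so $\Tbb$ is not cotilting by
Proposition \ref{cotilting}.
\item Let $d_n=n+1$. Then $\Ann H^{-j}_\Tbb(R)=\m_j$ for $j\geq1$, so $\Tbb$ is cotilting. However,
$f(\m_n)-\depth R_{\m_n}=n$ is unbounded, so $\Tbb$ does not induce a derived equivalence.
\end{enumerate}
\end{ex}

\end{document}
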